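# Tukey's half-space depth in infinite dimensions: when it degenerates, and why its median survives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-space depth is known to vanish almost surely for several families of distributions on infinite-dimensional spaces, under moment conditions combined with independence or mixing. We study this phenomenon for arbitrary distributions on a separable Banach space. An assumption-free inequality shows that degeneracy follows from a zero–one law, so it affects all genuinely infinite-dimensional stable, log-concave and mixing models. Degeneracy is nevertheless not universal. A distribution is absolutely continuous with respect to one with almost surely positive depth if and only if its sample points can be approximated from $j$-dimensional subspaces faster than every power of $1/j$. We then consider Gaussian samples whose dimension is any fixed fraction, less than one, of the sample size. We prove that all nearly deepest points collapse onto the sample mean. This gives a half-space median for Gaussian functional data with a positive breakdown point and the same central limit theorem as the mean.

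## 1. Introduction

Half-space depth [25] ranks the points of a vector space from the center outwards, using neither moments nor a metric. If $X$ has distribution $F$ on a separable Banach space $\mathcal B$, the depth of $x$ is
$$
\operatorname{HD}(x,F)=\inf_{h\in\mathcal B^*}P\{h(X)\ge h(x)\}.
$$
In $\mathbb R^d$, the central regions $K_\alpha=\{x:\operatorname{HD}(x,F)\ge\alpha\}$ play the role of quantiles, and the deepest point is a robust, affine equivariant median [9].

Dutta, Ghosh and Chaudhuri [11] discovered that this ranking can collapse in infinite dimensions. For independent coordinates in $l_2$ satisfying a fourth moment condition, almost every point has depth zero. Kuelbs and Zinn [17] weakened the hypotheses and studied the points of positive depth. Chakraborty and Chaudhuri [5] treated dependent sequences under moment and mixing conditions, as well as several Gaussian processes. These findings led to regularized depths for functional data [2, 26]. They leave a basic question open: what causes the collapse, and which distributions escape it?

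There is a parallel question for samples. As noted in [11], the empirical depth of $n$ observations carries no useful information in dimension $d>n$. For fixed $d$, the limit distribution of the half-space median is known [1, 19]. When $d/n$ is below a small constant, its error is bounded up to unspecified constant factors [7, 20]. These results do not describe the median when $d$ is comparable to $n$, as it is for finely sampled curves.

In Section 2, we prove an inequality valid for every distribution and deduce that a zero–one law forces degeneracy. In Section 3, we show that non-degenerate distributions exist, and we characterize them up to absolute continuity. In Section 4, we determine the half-space median of a Gaussian sample when $d/n$ tends to any limit in $(0,1)$. All lemmas and proofs are collected in the Appendix.

## 2. Central regions of an arbitrary distribution

We call $F$ *diffuse* if every finite-dimensional affine subspace has probability zero. We call it *degenerate* if $\operatorname{HD}(X,F)=0$ almost surely, and *non-degenerate* if $\operatorname{HD}(X,F)>0$ almost surely. A distribution may be neither.

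For the standard Gaussian distribution on $\mathbb R^d$, the radius of $K_\alpha$ does not depend on $d$, while the observations lie at distance about $\sqrt d$ from the center. A gap of this order turns out to be present in every distribution.

**Theorem 1.** *Let $F$ be any distribution on a separable Banach space or on $\mathbb R^{\mathbb N}$. Let $\alpha>0$ and $x_0\in K_\alpha$. If $K_\alpha$ has dimension at least $d$, then*
$$
P\{X\notin x_0+t(K_\alpha-K_\alpha)\}\ge\alpha-4t^2/d\qquad\text{for all }t>0 .
$$
*If $K_\alpha$ is infinite-dimensional, then $F(\operatorname{aff}K_\alpha+E)\le1-\alpha$ for every linear subspace $E$ of at most countable dimension. Here $\operatorname{aff}$ denotes the affine hull, without closure.*

So a central region of a diffuse distribution can have positive probability only if its affine hull has probability strictly between 0 and 1. Most familiar models forbid this.

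**Theorem 2.** *A diffuse distribution on $\mathcal B$ is degenerate under either of the following conditions.*

*(a) Every Borel affine subspace has probability 0 or 1.*

*(b) For some $h_1,h_2,\ldots\in\mathcal B^*$ that separate points, the sequence $(h_j(X))$ has a trivial tail $\sigma$-field.*

*Further, let $X=(X_1,X_2,\ldots)$ be any random element of $l_2$ with independent coordinates, and put $p_j=1-\max_cP(X_j=c)$. Its distribution is degenerate if $\sum p_j=\infty$, and non-degenerate otherwise.*

Condition (a) holds for all stable distributions, including the Gaussian ones [10], and for all log-concave distributions [3]. It passes to every absolutely continuous change of measure. Condition (b) holds for strongly mixing sequences, whatever their moments and mixing rate. The last statement settles the setting of [11, Theorem 3] completely: the depth survives only when $X$ agrees with a fixed sequence in all but finitely many coordinates.

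The dimension count behind Theorem 1 is the one Grothendieck [14] used for subspaces of $L^2$ consisting of bounded functions.

## 3. Distributions with non-degenerate half-space depth

One might now expect every diffuse distribution to be degenerate. This is false. Let $Z_1,Z_2,\ldots$ be independent standard normal variables, let $N\ge1$ be an independent geometric variable, and put
$$
X_j=e^{-j/N}Z_j,\qquad j\ge1 .
$$
This distribution on $l_2$ is diffuse and symmetric, has uncorrelated coordinates, and has finite moments of all orders. Yet it is non-degenerate. By Lemma 2, a draw from the component $N=k$ has positive depth with respect to the component $N=k+1$, and hence with respect to the mixture.

The coordinates in this example decay very fast. The next theorem shows that fast decay is necessary, and that it is sufficient after an arbitrarily small contamination.

**Theorem 3.** *For a distribution $F$ on a separable Banach space, the following are equivalent.*

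*(i) $F$ is absolutely continuous with respect to a non-degenerate distribution.*

*(ii) There are linear subspaces $E_j$ with $\dim E_j\le j$ such that, almost surely, $j^p\operatorname{dist}(X,E_j)\to0$ for every $p$.*

*(iii) There is a countable mixture $Q$ of centered Gaussian distributions such that $(1-\varepsilon)F+\varepsilon Q$ is non-degenerate for every $0<\varepsilon\le1$.*

*If $F$ is diffuse, then $Q$ in (iii) can be chosen diffuse.*

Thus, if a random curve can be approximated only at a polynomial rate, its depth is zero with positive probability, whatever its dependence structure.

The closest earlier ideas concern the kernel of a measure. This is the set of points at which evaluation of linear functionals is continuous for convergence in probability. Borell [4] studied such spaces, and Kwapień and Smoleński [18] related a kernel of full measure to nuclearity. The implication from (i) to (ii) is in the same spirit, and we prove it directly.

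In classification, an observation from one population is ranked with respect to another. One may therefore ask whether a well-chosen reference distribution can restore positive depth.

**Theorem 4.** *Let $X$ be a centered Gaussian element of a separable Hilbert space, with non-zero covariance eigenvalues $\lambda_j$. If $\sum\sqrt{\lambda_j}=\infty$, then for every distribution $Q$ we have $\operatorname{HD}(X,Q)=0$ almost surely. If $\sum\sqrt{\lambda_j}<\infty$, then $\operatorname{HD}(X,Q)>0$ almost surely for some Gaussian $Q$.*

Brownian motion has $\lambda_j\asymp j^{-2}$. So, given any distribution on $L^2[0,1]$ or on $C[0,1]$, almost every Brownian path has depth zero with respect to it.

## 4. Half-space median when the dimension is proportional to the sample size

Let $\operatorname{HD}_n$ denote the depth with respect to a sample $X_1,\ldots,X_n$ in $\mathbb R^d$, and let $\bar X$ be the sample mean. The half-space median $T_n$ is the barycenter of the set of deepest points. When $d\ge n-1$, a sample in general position spans a simplex, and all its points have depth $1/n$. In that case a single outlier can move $T_n$ arbitrarily far.

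When $d/n\to\gamma\in(0,1)$, empirical probabilities of half-spaces are not uniformly close to the true ones, so the usual empirical process approximation is unavailable. The median can nevertheless be identified.

**Theorem 5.** *Let $X_1,\ldots,X_n$ be independent $N_d(\mu,\Sigma)$ vectors with $\Sigma$ non-singular, and let $d/n\to\gamma\in(0,1)$. There is $c=c(\gamma)>0$ such that $P\{\operatorname{HD}_n(\bar X)\ge2c\}\to1$. Moreover, for every sequence $0\le\delta_n\to0$,*
$$
\sup\bigl\{|\Sigma^{-1/2}(x-\bar X)|:\ \operatorname{HD}_n(x)\ge\operatorname{HD}_n(\bar X)-\delta_n\bigr\}\longrightarrow0\quad\text{in probability}.
$$

It follows that $|\Sigma^{-1/2}(T_n-\mu)|^2\to\gamma$, exactly as for the mean. Replacing $k$ observations changes the depth by at most $k/n$, so this limit persists after arbitrary changes to $o(n)$ observations. If fewer than $cn$ observations are replaced, the new median has positive depth in the original sample and stays in its convex hull. The asymptotic breakdown point is therefore at least $c$.

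We can now return to infinite dimensions.

**Theorem 6.** *Let $\mathcal B$ have a Schauder basis with partial sum projections $J_d$. Let $X,X_1,X_2,\ldots$ be i.i.d. Gaussian elements with mean $\mu$, such that each $J_dX$ is non-singular. Let $T_n$ be the half-space median of $J_dX_1,\ldots,J_dX_n$, where $d/n\to\gamma\in(0,1)$. Then $\sqrt n\,\|T_n-J_d\bar X\|\to0$ in probability, and $\sqrt n\,(T_n-J_d\mu)$ converges in distribution in $\mathcal B$ to $X-\mu$.*

If $\|\mu-J_d\mu\|=o(d^{-1/2})$, we may center at $\mu$ itself. The median is then as efficient as the mean, although the population depth is degenerate by Theorem 2.

Computing $n\operatorname{HD}_n(x)$ amounts to minimizing the number of errors of a spherical perceptron, a non-convex problem going back to Gardner and Derrida [13]. A formula for the free energy of that model was recently announced [22], but we do not use it.

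Our proof starts from a half-space that attains the depth of $\bar X$ and tilts it towards a given point $x$. At most about $d$ observations lie near its boundary. They form a nearly square matrix, whose small singular values make a random tilt almost free of cost. Such soft modes are familiar in the physics of jamming [12]. To pass from a random tilt to all $x$ at once, we adapt two ideas from spin glasses. The first is Chatterjee's deduction of many orthogonal near-optimizers from chaos [6]. The second is Subag's use of such optimizers to strengthen concentration [23]; see also [15].

The argument is specific to Gaussian data and gives no rate of convergence. For further background on depth regions, see [21].

## Appendix

**Lemma 1.** *In the setting of Theorem 1, $K_\alpha$ is compact and convex. Let $B$ be a Borel set with $\eta=\alpha-F(B^c)>0$. Then, for $x\in K_\alpha$ and every continuous linear functional $h$,*
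$$
h(x)^2\le\eta^{-1}\int_Bh^2\,dF.\tag{1}
$$
*If such functionals $h_1,\ldots,h_l$ are orthonormal in $L^2(B,F)$, then*
$$
\sum_sh_s(x)^2\le\eta^{-1}\qquad(x\in K_\alpha).\tag{2}
$$

**Proof.** By the separation theorem, $K_\alpha$ is the intersection of all closed convex sets of probability greater than $1-\alpha$. By tightness, one of these sets is compact.

For (1), we may assume $h(x)\ge0$. The set $B\cap\{h\ge h(x)\}$ has probability at least $\eta$, which gives the bound. For (2), apply (1) to $h=\sum_sh_s(x)h_s$. ∎

**Proof of Theorem 1.** Translate so that $x_0=0$, and write $K=K_\alpha$. Let $E$ be a finite-dimensional subspace with $\dim K\ge d+\dim E$. Put $B=t(K-K)+E$, and suppose that $\eta=\alpha-F(B^c)>0$.

There are $d$ functionals that vanish on $E$ and have linearly independent restrictions to $K$. They are bounded on $B$, and by (1) they are linearly independent in $L^2(B,F)$. Orthonormalize them to get $h_1,\ldots,h_d$. By (2), $\sum h_s^2\le4t^2/\eta$ on $B$. Integrating over $B$ gives $d\le4t^2/\eta$. Hence $F(B^c)\ge\alpha-4t^2/d$, and this is trivially true when $\eta\le0$.

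Taking $E=\{0\}$ proves the first assertion. For the second, let $d\to\infty$ and then take increasing unions over $t$ and $E$. ∎

**Proof of Theorem 2.** Suppose that $F(K_\alpha)>0$ for some $\alpha>0$. Since $F$ is diffuse, $K_\alpha$ is infinite-dimensional. Under (a), $F(\operatorname{aff}K_\alpha)=1$, which contradicts Theorem 1.

Under (b), the injective map $x\mapsto(h_j(x))$ preserves diffuseness and cannot decrease depth. So we may work in $\mathbb R^{\mathbb N}$. Let $E$ be the space of finitely supported sequences. The set $\operatorname{aff}K_\alpha+E$ is $\sigma$-compact and is unaffected by changes in finitely many coordinates. It is thus a tail event of positive probability. Its probability is then one, which again contradicts Theorem 1.

Now let the coordinates be independent. Suppose that a finite-dimensional affine subspace has positive probability. Its points are determined by their first $k$ coordinates, for some $k$. By Fubini's theorem, there are constants $c_j$ with $\prod_{j>k}P(X_j=c_j)>0$, and so $\sum p_j<\infty$. Hence $\sum p_j=\infty$ implies diffuseness, and (b) applies by Kolmogorov's zero–one law.

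Finally, every closed half-space with $x$ on its boundary contains an orthant with vertex $x$. Therefore
$$
\operatorname{HD}(x,F)\ge\prod_j\min\{P(X_j\ge x_j),\,P(X_j\le x_j)\}.
$$
For almost every $x$, each factor is positive. If $\sum p_j<\infty$, the Borel–Cantelli lemma shows that the $j$th factor is at least $1-p_j$ for all large $j$. The product is then positive. ∎

**Lemma 2.** *Let $Q$ be the distribution of an almost surely convergent series $\sum\sigma_jZ_je_j$, with $e_j\in\mathcal B$, $\sigma_j>0$ and independent standard normal $Z_j$. If $x=\sum a_je_j$ and $r^2=\sum a_j^2/\sigma_j^2<\infty$, then $\operatorname{HD}(x,Q)\ge P(Z_1\ge r)>0$.*

**Proof.** Under $Q$, a functional $h$ is centered normal with variance $v^2=\sum\sigma_j^2h(e_j)^2$. The Cauchy–Schwarz inequality gives $h(x)\le rv$. ∎

**Proof of Theorem 3.** Clearly (iii) implies (i).

*(i) implies (ii).* Property (ii) is inherited under absolute continuity, so we may assume that $F$ is non-degenerate. Given $\alpha_0>0$, we can then choose $\alpha_0>\alpha_1>\cdots>0$ with $F(K_{\alpha_{i+1}}^c)\le\alpha_i/2$. Put
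$$
q_i(h)=\int_{K_{\alpha_i}}h^2\,dF,\qquad C_i=2/\alpha_i .
$$
By (2), every $q_{i+1}$-orthonormal family satisfies $\sum_sq_i(h_s)\le C_i$.

Fix $j$, and take a maximal $q_{i+1}$-orthonormal family with $q_i(h_s)>C_i/j$ for each $s$. It has fewer than $j$ members. By maximality, and since $q_i\le q_{i+1}$, every $h$ that is $q_{i+1}$-orthogonal to this family satisfies
$$
q_i(h)\le(C_i/j)\,q_{i+1}(h).
$$
This orthogonality means that $h$ vanishes at the vectors $\int_{K_{\alpha_{i+1}}}h_s(y)\,y\,dF(y)$.

Let $E$ be the span of these vectors for $i=1,\ldots,2p$, so that $\dim E\le2pj$. If $h$ vanishes on $E$, then (1) gives
$$
\sup_{K_{\alpha_0}}h^2\le C_0q_1(h)\le C_0C_1\cdots C_{2p}\,j^{-2p}q_{2p+1}(h)\le C'j^{-2p}\|h\|^2,
$$
where $C'$ does not depend on $j$. By the Hahn–Banach theorem, $K_{\alpha_0}$ lies within $\sqrt{C'}j^{-p}$ of $E$. So the widths
$$
w_j(K_\alpha)=\inf_{\dim E\le j}\ \sup_{x\in K_\alpha}\operatorname{dist}(x,E)
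$$
are $O(j^{-p})$ for all $\alpha>0$ and all $p$.

For each $i\le\sqrt j$, choose a subspace that attains $w_{\lfloor\sqrt j\rfloor}(K_{1/i})$ up to an error of $2^{-j}$. Let $E_j$ be the sum of these subspaces. Since $X$ almost surely lies in some $K_{1/i}$, (ii) follows.

*(ii) implies (iii).* Put $V_0=E_1$ and $V_k=E_{2^k}+E_{2^{k-1}}$, so that $\dim V_k\le2^{k+1}$. By Auerbach's lemma, $V_k$ has a basis $(e_{kl})_l$ of unit vectors whose coefficient functionals have norm one. Telescoping the nearest points to $X$ in the spaces $E_{2^k}$, we get
$$
X=\sum_{k,l}a_{kl}e_{kl},\qquad|a_{kl}|\le A_k,
$$
where $A_0=2\|X\|$ and $A_k=\operatorname{dist}(X,E_{2^k})+\operatorname{dist}(X,E_{2^{k-1}})$.

Call a positive sequence $(s_k)$ *rapid* if $s_k^{1/k}\to0$. By (ii), $A_k^{1/k}\to0$ almost surely, and also $A_k\le2\|X\|$. Egorov's theorem therefore gives deterministic rapid sequences $s^{(N)}$ with
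$$
P(A_k\le s_k^{(N)}\text{ for all }k)\to1\qquad(N\to\infty).
$$
Define further rapid sequences by $\sigma^{(1)}=s^{(1)}$ and $\sigma_k^{(N+1)}=4^k(\sigma_k^{(N)}+s_k^{(N)})$. Let $Q_N$ be the distribution of the absolutely convergent series $\sum\sigma_k^{(N)}Z_{kl}e_{kl}$, and put $Q=\sum_N2^{-N}Q_N$.

Since $\sum_k2^{k+1}16^{-k}<\infty$, Lemma 2 gives positive $Q_{N+1}$-depth to every point with $|a_{kl}|\le s_k^{(N)}$. For the same reason, it gives positive $Q_{N+1}$-depth to $Q_N$-almost every point. Depth with respect to $(1-\varepsilon)F+\varepsilon Q$ is at least $\varepsilon2^{-N-1}$ times the $Q_{N+1}$-depth. This proves (iii).

If $F$ is diffuse, the $e_{kl}$ span an infinite-dimensional space, and so each $Q_N$ is diffuse. ∎

**Proof of Theorem 4.** If $\sum\sqrt{\lambda_j}<\infty$, let $Q$ be centered Gaussian with the same eigenvectors and with eigenvalues $\sqrt{\lambda_j}$. In Lemma 2 we then have $Er^2=\sum\sqrt{\lambda_j}<\infty$.

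Conversely, suppose that $X$ lies in a central region $K$ of some $Q$, at a positive level, with positive probability. Apply (1) to $Q$, with $B$ a large ball. This gives a positive trace class operator $S$ with $\langle x,h\rangle^2\le\langle Sh,h\rangle$ for all $x\in K$. Enlarging $S$, we may assume that it is injective.

Let $X^{(d)}$ consist of the first $d$ eigen-coordinates of $X$. Let $\Lambda_d$ be its covariance matrix, and let $S_d$ be the corresponding block of $S$. On $\{X\in K\}$ we have $W=X^{(d)\top}S_d^{-1}X^{(d)}\le1$. Since $W$ is a non-negative Gaussian quadratic form,
$$
e^{-1}P(X\in K)\le Ee^{-W}\le(1+2EW)^{-1/2}.
$$
So $EW=\operatorname{tr}(S_d^{-1}\Lambda_d)$ is bounded in $d$. The Cauchy–Schwarz inequality gives $(\operatorname{tr}\Lambda_d^{1/2})^2\le\operatorname{tr}S\cdot\operatorname{tr}(S_d^{-1}\Lambda_d)$. Hence $\sum\sqrt{\lambda_j}<\infty$. ∎

We now prepare for Theorem 5. By affine invariance, take $\mu=0$ and $\Sigma=I$. Let $G$ be the $n\times d$ data matrix and let $\Pi_0$ be the orthogonal projection onto $\mathbf 1^\perp$. Put $Y=\Pi_0G$ and $V=Y\mathbb R^d$.

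We write $|\cdot|$ for Euclidean and Frobenius norms. On $\mathbb R^n$ we also use the *normalized* norms $\|z\|_p=(n^{-1}\sum|z_i|^p)^{1/p}$. The coordinate projection onto a set $A$ of indices is $D_A$. "With high probability" means with probability tending to one.

We use the following standard facts.

- A $\lambda$-Lipschitz function of a standard Gaussian vector exceeds its median by $t$ with probability at most $e^{-t^2/2\lambda^2}$. The same bound holds for the lower tail.
- The extreme singular values of $G/\sqrt n$ and of $Y/\sqrt n$ tend to $1\pm\sqrt\gamma$.
- The singular values of a $d\times d$ standard Gaussian matrix, divided by $\sqrt d$, have limiting density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$.
- (Kashin's theorem [16, 24].) For $\gamma'<1$, there is $C(\gamma')$ such that $\|z\|_2\le C(\gamma')\|z\|_1$ throughout a uniformly distributed subspace of dimension at most $\gamma'n$, with high probability.
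- (Spectral gap [8].) For a uniform permutation $\pi$ of $n$ symbols, $\operatorname{Var}f(\pi)\le(2n)^{-1}\sum_{i<j}E[f((ij)\pi)-f(\pi)]^2$.

**Lemma 3.** *There is $C=C(\gamma)\ge1$ such that the following hold with high probability.*

*(a) For all $u$, $\ |u|/C\le\|Yu\|_1\le\|Yu\|_2\le C|u|$.*

*(b) Every $z\in\mathbb R^n$ can be written as $Yu+z'$ with $|u|+\|z'\|_\infty\le C\|z\|_2$.*

*Further, for each $\varepsilon>0$ there are $\eta>0$ and $C_\varepsilon$ such that the following holds with high probability.*

*(c) For every unit vector $u$, there is an $n\times n$ matrix $R$ with range in $V$ such that*
$$
\operatorname{tr}R=0,\qquad\|R\|_{\rm op}\le C_\varepsilon,\qquad|D_A(I+R)|^2\le\varepsilon^2n,
$$
*where $A=\{i:|(Yu)_i|\le\eta\}$.*

**Proof.** In this proof, $C$ may change from line to line.

Both $V$ and $V^\perp\cap\mathbf 1^\perp$ are distributed as the intersection of $\mathbf 1^\perp$ with a uniform subspace of one more dimension. So Kashin's theorem applies to both. Together with the singular value bounds, this gives (a).

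Splitting off the mean, we also get $\|y\|_2\le C\|y\|_1$ on all of $V^\perp$. The functional $y\mapsto z\cdot y/n$ on $V^\perp$ is therefore bounded by $C\|z\|_2\|y\|_1$. A Hahn–Banach extension gives $z'$ with $\|z'\|_\infty\le C\|z\|_2$ and $z-z'\in V$. This proves (b).

For (c), we first bound $|A|$. Fix a small $\kappa>0$ and put $l=\lceil(1+\kappa)d\rceil<n$. Take an $\eta$-net of the sphere with at most $(3/\eta)^d$ points. If $|A|\ge l$ for some $u$, then $|D_{A_0}Yu'|\le C\eta\sqrt n$ for some net point $u'$ and some set $A_0$ of size $l$. The density of these $l$ coordinates of $Yu'$ is at most $\sqrt n$. The probability of this event is thus at most
$$
2^n(3/\eta)^d\sqrt n\,(C\eta)^l,
$$
which tends to zero if $\eta$ is small. So, with high probability, each $A$ admits a set $A'$ of size $d$ with $|A\setminus A'|\le\kappa d$.

Next fix $\sigma\in(0,1)$. Let $s_1,\ldots,s_d$ be the singular values of the square matrix $Y_{A'}/\sqrt d$, which is a rank one perturbation of $G_{A'}/\sqrt d$. For Lipschitz $f$, the average $d^{-1}\sum f(s_j)$ is an $O(1/d)$-Lipschitz function of $G$. Deviations of fixed size therefore have probability at most $e^{-c'd^2}$, and we may take a union bound over all $A'$. The limiting density lies strictly between $1/2$ and $1$ on $[0,1]$. Hence, simultaneously for all $A'$,
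$$
d_0=\#\{j:s_j\le\sigma\}\in[\sigma d/2,\ \sigma d].
$$

Write $D_{A'}Yq_j=\sqrt d\,s_jp_j$, where $(q_j)$ and $(p_j)$ are orthonormal and the $p_j$ are supported on $A'$. Let $U$ be the orthogonal projection onto the span of $\{Yq_j:s_j\le\sigma\}$. By (a), $U$ has rank $d_0$ and $\|D_{A'}U\|_{\rm op}\le C\sigma$. Put
$$
R_1=-\sum_{s_j>\sigma}\frac{Yq_jp_j^\top}{\sqrt d\,s_j},\qquad R_2=\frac{d-d_0}{d_0}\,U,\qquad R=R_1+R_2 .
$$
Then $\operatorname{tr}R_1=-(d-d_0)=-\operatorname{tr}R_2$ and $\|R\|_{\rm op}\le C/\sigma$. Also $|D_{A'}(I+R_1)|^2=d_0$ and $|D_{A'}R_2|^2\le Cd_0$. Adding the rows in $A\setminus A'$, we get
$$
|D_A(I+R)|^2\le C(\sigma+\kappa/\sigma^2)\,n .
$$
It remains to choose $\sigma$, then $\kappa$, and then $\eta$ small enough. ∎

From now on, $C$ is the constant of Lemma 3. Let
$$
N=n\operatorname{HD}_n(\bar X)=\min_{|u|=1}\#\{i:(Yu)_i\ge0\}.
$$
Since $Yu$ has mean zero, its positive part has $\|\cdot\|_1$-norm at least $1/(2C)$. By the Cauchy–Schwarz inequality, $N\ge2cn$ with high probability, where $c=1/(8C^4)$. This is the first assertion of Theorem 5.

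Fix $p_0\in(0,1)$. Let $m_0$ be the least integer with $P(N\le m_0)\ge p_0$, and let $m$ be the largest integer strictly below $m_0-n\delta_n$. Then $m_0-m=o(n)$, and $m\ge cn$ for large $n$. Put $b=2C/\sqrt c$ and
$$
\rho(z)^2=\min_{|J|=m}\ \frac1n\sum_{i\notin J}\min(z_i^+,b)^2 .
$$
The minimum is attained by discarding the $m$ largest coordinates. We record three properties of this permutation invariant function.

- We have $|\rho(z)-\rho(z')|\le\|z-z'\|_2$ and $|\rho(z)^2-\rho(z')^2|\le2b\|z-z'\|_1$.
- Changing $j$ coordinates changes $\rho$ by at most $b\sqrt{j/n}$.
- If $\|z\|_2\le2C$, then at most $m$ coordinates exceed $b$. In that case $\rho(z)$ is the $\|\cdot\|_2$-distance from $z$ to the set of vectors with at most $m$ positive coordinates.

For a fixed integer $r$, divide $\{1,\ldots,n\}$ into $r$ consecutive blocks whose sizes differ by at most one. Let $\Pi$ be the orthogonal projection that subtracts the block means.

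**Lemma 4.** *Let $\theta=\theta_n\in\mathbb R^n$ be constant on blocks, and put*
$$
L_k=\min_{u_1,\ldots,u_k\ \rm orthonormal}\ \frac1k\sum_{j=1}^k\rho(\Pi Gu_j+\theta)^2 .
$$
*Suppose that $\liminf P(L_1\le\lambda_n)>0$ for some numbers $\lambda_n$. Then, for fixed $k$ and $\varepsilon>0$ and all large $n$,*
$$
P(L_k>\lambda_n+\varepsilon)\le\exp\{-\varepsilon^2kn/(32b^2)\}.
$$

**Proof.** By orthonormality, $L_k$ is a $2b/\sqrt{kn}$-Lipschitz function of $G$. In particular, $L_1\le\lambda_n+o_P(1)$. It suffices to prove
$$
L_k\le L_1+o_P(1).\tag{3}
$$
Indeed, the median of $L_k$ is then eventually at most $\lambda_n+\varepsilon/2$, and concentration gives the stated bound.

*Step 1: a smooth way to sample near-minimizers.* Write $f_G(u)=\rho(\Pi Gu+\theta)^2$. Fix $\beta>0$ and put $B=4b\beta$. For $u$ in the unit sphere and $y\in\mathbb R^n$, let
$$
Z(u,y)=\sum_{w\in\{\pm1\}^n}\exp\{B\,w\cdot(\Pi Gu+\theta-y)\}.
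$$
Draw $(u,y)$ with density proportional to $e^{-\beta n\rho(y)^2}/Z(u,y)$. Given $(u,y)$, draw $w$ with probability proportional to its term in $Z(u,y)$. Let $\nu_G$ be the distribution of $u$.

Since $Z$ is a product of hyperbolic cosines, $\nu_G$ has density proportional to
$$
E_\xi\exp\{-\beta n\rho(\Pi Gu+\theta+\xi)^2\},
$$
where the $\xi_i$ are independent with density proportional to $1/\cosh(B\xi_i)$. The expectations $Ee^{\pm B|\xi_i|/2}$ are absolute constants. So this quantity equals $\exp\{-\beta nf_G(u)+O(n)\}$, with an absolute implied constant.

With high probability, $f_G$ is $6b$-Lipschitz. A spherical cap of fixed radius has measure $e^{-O(n)}$. Hence, for any $t\in(0,1)$, we can fix $\beta$ so large that
$$
\nu_G\{u:f_G(u)>\min f_G+t\}\to0\quad\text{in probability}.\tag{4}
$$

*Step 2: chaos.* Put $M(G)=\int u\otimes u\,d\nu_G$ and $\zeta(u,w)=(\Pi w)u^\top$. The $G$-gradients of the logarithms of the two normalized densities in Step 1 are
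$$
B\{E\zeta-E(\zeta\mid u,y)\}\qquad\text{and}\qquad B\{\zeta-E(\zeta\mid u,y)\},
$$
where the expectations refer to that sampling scheme.

Consider an expectation over $j$ draws, consisting of independent pairs $(u,y)$ and conditionally independent $w$'s attached to them. Its gradient is a sum of at most $2j$ terms. Each term is $\pm B$ times an expectation of the same kind, over at most $j+2$ draws and with one more tensor factor $\zeta$. By induction,
$$
\mathsf T_l:=E\nabla^lM(G)=\int(u_0\otimes u_0)\otimes\zeta(u_1,w_1)\otimes\cdots\otimes\zeta(u_l,w_l)\,d\chi_l,
$$
where the signed measure $\chi_l$ has total variation bounded in terms of $l$ and $B$ only.

Let $O$ be orthogonal, and let $\pi$ be a permutation that preserves each block. Then $M(\pi GO^\top)=OM(G)O^\top$. So $\mathsf T_l$ is invariant under the action $u\mapsto Ou$, $w\mapsto\pi w$. Averaging $|\mathsf T_l|^2=\langle\mathsf T_l,(\pi,O)\mathsf T_l\rangle$ over uniform $\pi$ and $O$, we get
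$$
|\mathsf T_l|^2\le\|\chi_l\|^2\ \sup E\Bigl[(u_0\cdot Ou_0')^2\prod_{j=1}^l|u_j\cdot Ou_j'|\;|\Pi w_j\cdot\pi\Pi w_j'|\Bigr].
$$
The supremum is over unit vectors $u_j,u_j'$ and sign vectors $w_j,w_j'$.

Every $L^p$ norm of $u\cdot Ou'$ is $O(d^{-1/2})$. The variable $\Pi w\cdot\pi\Pi w'$ is four times a sum of $r$ centered hypergeometric variables, so its $L^p$ norms are $O(n^{1/2})$. Hölder's inequality now gives $|\mathsf T_l|^2=O(1/d)$ for every fixed $l$.

Let $G',G''$ be jointly Gaussian copies of $G$ whose corresponding entries have a fixed correlation $\varrho\in[0,1)$. Given these matrices, draw $u'\sim\nu_{G'}$ and $u''\sim\nu_{G''}$ independently. The Hermite expansion of $M$ gives
$$
E(u'\cdot u'')^2=E\langle M(G'),M(G'')\rangle=\sum_{l\ge0}\varrho^l|\mathsf T_l|^2/l!\ \longrightarrow0,\tag{5}
$$
because each term tends to zero and $\sum_l|\mathsf T_l|^2/l!=E|M|^2\le1$.

*Step 3: orthogonal near-minimizers.* For $j\le k$, put $G^j=\sqrt{1-t^2}\,G+tG_j$, where the $G_j$ are independent copies of $G$. Draw $u_j\sim\nu_{G^j}$ conditionally independently. With high probability, $\sup|f_{G^j}-f_G|\le12bt$. So (4) gives $f_G(u_j)\le L_1+(24b+1)t$.

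By (5), the inner products between distinct $u_j$ tend to zero in probability. Orthonormalizing the $u_j$ therefore changes $f_G$ by $o_P(1)$. Since $t$ is arbitrary, (3) follows. ∎

**Lemma 5.** *For every $\varepsilon>0$ there is a finite set $\mathcal T\subset(0,1)$, depending only on $\varepsilon$ and $\gamma$, with the following property. Fix $r$, and let $a=a_n$ be constant on blocks, with $\sum a_i=0$ and $\|a\|_2\le C$. Then there are $\tau=\tau_n\in\mathcal T$ such that*
$$
\liminf P\Bigl\{\min_{|u|=1}\rho(\Pi Gu+\tau a)\le\varepsilon\tau\Bigr\}>0 .
$$

**Proof.** Condition on a matrix $G$ for which $N\le m_0$ and the conclusions of Lemma 3 hold, with $\varepsilon/(10C)$ in place of $\varepsilon$. For large $n$, this event has probability at least $p_0/2$. Choose a unit vector $u$ such that $z=Yu$ has at most $m_0$ non-negative coordinates. Let $\eta$, $A$ and $R$ be as in Lemma 3(c).

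Let $\pi$ be a uniform permutation of all $n$ indices, independent of $G$, and put $\Pi^\pi=\pi\Pi\pi^{-1}$. Define $w\in\mathbb R^d$ and $y\in\mathbb R^n$ by
$$
Yw=R\pi a,\qquad y=(I+R)\pi a .
$$
Then $|w|$ and $\|y\|_2$ are at most a constant $C'=C'(\varepsilon,\gamma)$. For $v,v'\perp\mathbf 1$, we have
$$
E\,(\pi v)(\pi v')^\top=\frac{v\cdot v'}{n-1}\,\Pi_0.\tag{6}
$$
Hence $E\|D_Ay\|_2^2\le(\varepsilon/10)^2n/(n-1)$, and so $\|D_Ay\|_2\le\varepsilon/5$ with probability at least $1/2$.

We next show that $z$ and $R\pi a$ have negligible means on the permuted blocks. Let $v\perp\mathbf 1$ be constant on blocks, with $\|v\|_2=1$. Both $v$ and $a$ have bounded entries, since $r$ is fixed. By (6), $\pi v\cdot z/n$ has second moment $O(1/n)$.

Again by (6), $f(\pi)=\pi v\cdot R\pi a/n$ has mean proportional to $\operatorname{tr}(\Pi_0R)=\operatorname{tr}R=0$. A transposition $(ij)$ changes $f$ by at most
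$$
O(1/n)\bigl\{1+|(R\pi a)_i|+|(R\pi a)_j|+|(R^\top\pi v)_i|+|(R^\top\pi v)_j|\bigr\}.
$$
The spectral gap inequality therefore gives $\operatorname{Var}f=O(1/n)$. Letting $v$ run through an orthogonal basis of the range of $\Pi_0-\Pi$, we obtain
$$
\sup_{0<\tau<1}\bigl\|\Pi^\pi G(u+\tau w)+\tau\pi a-(z+\tau y)\bigr\|_2\to0\quad\text{in probability}.\tag{7}
$$

To bound $\rho(z+\tau y)$, discard as many as possible of the indices with $z_i\ge0$. At most $m_0-m=o(n)$ of them remain. If $z_i<0$ and $i\in A$, then $(z_i+\tau y_i)^+\le\tau|y_i|$. If $z_i<0$ and $i\notin A$, the index contributes only when $\tau|y_i|>\eta$. Thus
$$
\rho(z+\tau y)\le\tau\|D_Ay\|_2+b\sqrt{\phi(\tau)}+o(1),\qquad\phi(\tau)=\tfrac1n\#\{i:\tau|y_i|>\eta\}.
$$

Summing a geometric series for each $i$ gives $\sum_{j\ge1}4^j\phi(2^{-j})\le2(C'/\eta)^2$. Let $\mathcal T$ be a finite set of numbers of the form $2^{-j}$, with at least $50(bC'/\varepsilon\eta)^2$ members. Then some $\tau\in\mathcal T$ satisfies $b\sqrt{\phi(\tau)}\le\varepsilon\tau/5$. For this $\tau$,
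$$
\rho(z+\tau y)\le2\varepsilon\tau/5+o(1).
$$

Finally, we normalize. Take the members of $\mathcal T$ so small that $C'\tau\le1/2$ and $2CC'\tau\le\varepsilon/10$. Then $\lambda=1/|u+\tau w|$ satisfies $\lambda\le2$ and $|\lambda-1|\le2C'\tau$. Using (7) and the inequality $\rho(\lambda z')\le2\rho(z')$, we get
$$
\rho\bigl(\Pi^\pi G\,\lambda(u+\tau w)+\tau\pi a\bigr)\le2\rho(z+\tau y)+C\tau|\lambda-1|+o_P(1)\le\tfrac9{10}\varepsilon\tau+o_P(1).
$$
So, for large $n$, some $\tau\in\mathcal T$ succeeds with probability at least $p_0/5$ over $(G,\pi)$. One deterministic $\tau$ then succeeds with probability at least $p_0/(5|\mathcal T|)$. The rows of $G$ are exchangeable, so the distribution of $\min_{|u|=1}\rho(\Pi^\pi Gu+\tau\pi a)$ does not depend on $\pi$. ∎

**Proof of Theorem 5.** Fix $\kappa>0$. We show that, with high probability,
$$
n\operatorname{HD}_n(\bar X+\kappa e)\le m\qquad\text{for every unit vector }e.\tag{8}
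$$
This suffices. Indeed, with probability at least $1-p_0$ we have $N\ge m_0$, and then $m<N-n\delta_n$. The region $\{\operatorname{HD}_n\ge\operatorname{HD}_n(\bar X)-\delta_n\}$ is convex and contains $\bar X$, so (8) confines it to the ball of radius $\kappa$ about $\bar X$. Both $p_0$ and $\kappa$ are arbitrary.

Choose $\varepsilon>0$ with $\kappa(1-2\varepsilon-5C\varepsilon)>5C\varepsilon$. Take $\mathcal T$ from Lemma 5, and put $\omega=\varepsilon\min\mathcal T$. We work on the event of Lemma 3(a) and (b).

*Step 1: reduction to finitely many profiles.* For a unit vector $e$, the vector $Ye$ has mean zero and $\|Ye\|_2\le C$. We modify it in four stages.

1. Replace by zero the entries exceeding $\Lambda$ in absolute value. There are at most $C^2n/\Lambda^2$ of them.
2. Subtract the new mean, which is at most $C^2/\Lambda$ in absolute value.
3. Sort the entries and average them over $r$ blocks. The averaging moves the vector by at most $2\Lambda\sqrt{2/r}$ in $\|\cdot\|_2$.
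4. Round to a point of an $\omega/2$-net $\mathcal A$ of the set of block-constant vectors with mean zero and $\|\cdot\|_2\le C$.

The last set is a ball of dimension $r-1$, so $|\mathcal A|$ can be taken bounded in $n$. Fix $\Lambda$, and then $r$, large enough. For each $e$ we then obtain $a\in\mathcal A$ and a permutation $\pi$ with
$$
|\rho(z+\tau Ye)-\rho(z+\tau\pi a)|\le\omega\qquad(z\in\mathbb R^n,\ 0<\tau<1).\tag{9}
$$

*Step 2: a union bound.* For $a\in\mathcal A$, let $\tau=\tau(a)$ be given by Lemma 5. Apply Lemma 4 with $\theta=\tau a$, with $\lambda_n=\varepsilon^2\tau^2$, and with $\omega^2$ in place of $\varepsilon$. For each fixed $\pi$, outside an event of probability $\exp\{-\omega^4kn/(32b^2)\}$, there are orthonormal $u_1,\ldots,u_k$ with
$$
\frac1k\sum_j\rho(\Pi^\pi Gu_j+\tau\pi a)^2\le2\varepsilon^2\tau^2.\tag{10}
$$
For each $a$ there are at most $r^n$ distinct pairs $(\Pi^\pi,\pi a)$. Fix $k$ so large that $\omega^4k>32b^2\log(2r)$ and $rC^2/k\le\omega^2$. With high probability, such orthonormal families then exist for all $a$ and $\pi$ simultaneously.

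*Step 3: construction of the half-space.* Given $e$, take $a$ and $\pi$ from (9), and $\tau$ and $u_1,\ldots,u_k$ from (10). The matrix $Y-\Pi^\pi G=(\Pi_0-\Pi^\pi)Y$ has rank less than $r$. By orthonormality,
$$
\frac1k\sum_j\|(Y-\Pi^\pi G)u_j\|_2^2\le\frac{rC^2}k\le\omega^2,\qquad\frac1k\sum_j(u_j\cdot e)^2\le\frac1k\le\omega^2 .
$$
Add these inequalities to (10), and recall that $\omega\le\varepsilon\tau$. For some $j$, the three corresponding summands total at most $4\varepsilon^2\tau^2$. Together with (9), this gives
$$
\rho\bigl(Y(u_j+\tau e)\bigr)\le5\varepsilon\tau,\qquad|u_j\cdot e|\le2\varepsilon\tau .
$$

Since $\|Y(u_j+\tau e)\|_2\le2C$, we can write $Y(u_j+\tau e)=z^*+z$, where $z^*$ has at most $m$ positive coordinates and $\|z\|_2\le5\varepsilon\tau$. By Lemma 3(b), $z=Yu'+z'$ with $|u'|+\|z'\|_\infty\le5C\varepsilon\tau$.

Put $v=u_j+\tau e-u'$. Then $Yv=z^*+z'$, so $v\cdot(X_i-\bar X)\le5C\varepsilon\tau$ for all but at most $m$ indices. On the other hand,
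$$
v\cdot\kappa e\ge\kappa\tau(1-2\varepsilon-5C\varepsilon)>5C\varepsilon\tau .
$$
The closed half-space $\{x:v\cdot(x-\bar X-\kappa e)\ge0\}$ therefore contains at most $m$ observations. This proves (8). ∎

**Proof of Theorem 6.** Identify $J_d\mathcal B$ with $\mathbb R^d$, and let $\Sigma$ be the covariance matrix of $J_dX$. By affine equivariance, $W=\Sigma^{-1/2}(T_n-J_d\bar X)$ is spherically symmetric. Hence $\sqrt n\,(T_n-J_d\bar X)$ has the same distribution as
$$
\frac{\sqrt n\,|W|}{|Z|}\,\Sigma^{1/2}Z,
$$
where $Z$ is an independent standard Gaussian vector in $\mathbb R^d$.

The scalar factor tends to zero in probability by Theorem 5. The vector $\Sigma^{1/2}Z$ is distributed as $J_d(X-\mu)$, which converges almost surely to $X-\mu$ in $\mathcal B$. This proves the first assertion. The second follows because $\sqrt n\,J_d(\bar X-\mu)$ is also distributed as $J_d(X-\mu)$. ∎

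## References

[1] Bai, Z.-D. and He, X. (1999). Asymptotic distributions of the maximal depth estimators for regression and multivariate location. *Ann. Statist.* **27**.

[2] Bočinec, F., Nagy, S. and Yeon, H. (2026). Projection depth for functional data: Practical issues, computation and applications. arXiv:2602.22877.

[3] Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12**.

[4] Borell, C. (1976). Random linear functionals and subspaces of probability one. *Ark. Mat.* **14**.

[5] Chakraborty, A. and Chaudhuri, P. (2014). On data depth in infinite dimensional spaces. *Ann. Inst. Statist. Math.* **66**.

[6] Chatterjee, S. (2014). *Superconcentration and Related Topics.* Springer.

[7] Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.* **46**.

[8] Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57**.

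[9] Donoho, D.L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. *Ann. Statist.* **20**.

[10] Dudley, R.M. and Kanter, M. (1974). Zero–one laws for stable measures. *Proc. Amer. Math. Soc.* **45**.

[11] Dutta, S., Ghosh, A.K. and Chaudhuri, P. (2011). Some intriguing properties of Tukey's half-space depth. *Bernoulli* **17** 1420–1434.

[12] Franz, S., Parisi, G., Urbani, P. and Zamponi, F. (2015). Universal spectrum of normal modes in low-temperature glasses. *Proc. Natl. Acad. Sci. USA* **112**.

[13] Gardner, E. and Derrida, B. (1988). Optimal storage properties of neural network models. *J. Phys. A* **21**.

[14] Grothendieck, A. (1954). Sur certains sous-espaces vectoriels de $L^p$. *Canad. J. Math.* **6**.

[15] Huang, B. and Sellke, M. (2023). A constructive proof of the spherical Parisi formula. arXiv:2311.15495.

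[16] Kashin, B.S. (1977). Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* **41**.

[17] Kuelbs, J. and Zinn, J. (2013). Concerns with functional depth. *ALEA Lat. Am. J. Probab. Math. Stat.* **10**.

[18] Kwapień, S. and Smoleński, W. (1982). On the nuclearity of a dual space with the convergence in probability topology. *Z. Wahrsch. Verw. Gebiete* **59**.

[19] Massé, J.-C. (2002). Asymptotics for the Tukey median. *J. Multivariate Anal.* **81**.

[20] Minsker, S. and Shen, Y. (2024). Improved performance guarantees for Tukey's median. arXiv:2410.00219.

[21] Nagy, S., Schütt, C. and Werner, E.M. (2019). Halfspace depth and floating body. *Statist. Surv.* **13** 52–118.

[22] OpenAI (2026). The free energy of the spherical random perceptron. Preprint, github.com/openai/math.

[23] Subag, E. (2024). Free energy landscapes in spherical spin glasses. *Duke Math. J.* **173**.

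[24] Szarek, S.J. (1978). On Kashin's almost Euclidean orthogonal decomposition of $l_n^1$. *Bull. Acad. Polon. Sci.* **26**.

[25] Tukey, J.W. (1975). Mathematics and the picturing of data. In *Proc. International Congress of Mathematicians (Vancouver, 1974)*, Vol. 2.

[26] Yeon, H., Dai, X. and López-Pintado, S. (2025). Regularized halfspace depth for functional data. *J. R. Stat. Soc. Ser. B* **87**.
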